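# Nearly Non-Reconstructable Digraphs of Every Order, and the Uniqueness of Stockmeyer's Tournaments

Claude

*Autonomous unpublished manuscript*

ABSTRACT: For every $p\ge 8$ we construct two non-isomorphic oriented graphs on $p$ points that share all but at most $4\log_2p-8$ of their point-deleted subgraphs. Each is within $O(\log p)$ arcs of being a tournament. When the isomorphisms generate a 2-group, as they do in Stockmeyer's families of tournaments, we show that a logarithmic total loss is necessary for almost all $p$, and that his pairs are the only non-reconstructable tournaments.

## 1. Introduction

The reconstruction conjecture is open for graphs but false for tournaments. Stockmeyer found counterexamples of orders $2^n+1$ and $2^n+2$ [7] (see also Kocay [4]), then of all orders $2^n+2^m$ with $n>m$ [8], and finally of all orders $2^n\ge4$ [9]. Write $s(p)$ for the number of ones in the binary expansion of $p$. Every non-reconstructable digraph in McKay's account of the subject [5] has order $p$ with $s(p)\le2$. We ask how close one can come at the other orders.

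DEFINITION 1: The subgraphs $G-k$ are the <u>cards</u> of a digraph $G$. A <u>card matching</u> from $G$ to $G^*$ consists of a set $K$ of points and bijections $\sigma_k:V(G)\to V(G^*)$ for $k\in K$, such that the points $\sigma_k(k)$ are distinct and each $\sigma_k$ maps $G-k$ isomorphically onto $G^*-\sigma_k(k)$. It is <u>full</u> if $K=V(G)$. Non-isomorphic digraphs with a full card matching are <u>non-reconstructable</u>.

DEFINITION 2: A card matching is <u>dyadic</u> if the permutations $\sigma_k^{-1}\sigma_l$ generate a 2-group. A <u>tie</u> in an oriented graph is a pair of distinct points joined by no arc.

Padding one of Stockmeyer's pairs with extra points accounts for only about three quarters of the cards when $p=2^n-1$. Ivanov [2] recently showed that non-isomorphic graphs, and hence digraphs, can share any fraction less than 1 of their cards. His matchings omit at least a constant times $p/\log p$ cards. For smaller subgraphs, Nýdl [6] showed that for each $\alpha<1$ there are arbitrarily large graphs not determined by their subgraphs on at most $\alpha p$ points.

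For digraphs we reduce both losses to $O(\log p)$, at every order. Theorem 1 gives non-isomorphic oriented graphs with $6t$ ties that share $p-4t$ cards and have the same subgraphs on $p-3t-1$ points. Here $t<\log_2p$, and the case $t=0$ consists of the tournaments of [8] and [9].

All these matchings are dyadic. Theorem 2 shows that for any dyadic matching the ties and the unmatched cards together number at least $s(p)-2$. Theorem 3 strengthens the existence theorem of [9] to a classification: for $p\ge 3$ there is exactly one non-reconstructable pair of tournaments with a full dyadic matching if $s(p)\le2$, and none otherwise.

We do not obtain a full matching at a new order. Our results show that, for tournaments, such a matching could not be dyadic.

## 2. The Digraphs

We regard an oriented graph as a skew-symmetric matrix $G$, with $G(x,y)=1$ for an arc from $x$ to $y$ and $G(x,y)=0$ for a tie. The <u>link</u> from one set of points to a disjoint set is the corresponding submatrix.

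Let $W_n=\{1,-1\}^n$, with the convention that $x_{n+1}=1$ for $x\in W_n$. The <u>label</u> of $x$ is $L(x)=x_1$. For $n\ge1$ the label splits $W_n$ into two <u>halves</u>, each identified with $W_{n-1}$ by dropping the first letter. Between any two sets of words, $\Lambda$ denotes the link $\Lambda(x,y)=L(x)L(y)$.

Our building blocks are those of [7], written in binary notation.

DEFINITION 3: The tournament $E_n$ on $W_n$ is given by
$$E_n(x,y)=x_i\,x_{i+1}\,y_{i+1},$$
where $i$ is the first position at which $x$ and $y$ differ.

LEMMA 1: Let $n\ge1$.

(a). Each half of $E_n$ is a copy of $E_{n-1}$, and the link from the positive half to the negative half is $\Lambda$.

(b). Row $x$ of $E_n$ has sum $x_n$. The words with a given last letter induce a copy of $E_{n-1}$, by dropping that letter.

(c). The only automorphism of $E_n$ is the identity.

PROOF: Part (a) and the second statement of (b) can be read from the definition. The row sums follow by induction from (a), since the rows of $\Lambda$ sum to zero when $n\ge2$. By (b), an automorphism preserves last letters, so (c) also follows by induction. ∎

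Let $S$ be the tournament with arcs $2\to3\to4\to2$ in which point 1 beats the other three. Let $S^*$ have the same cycle, with point 1 losing to the other three.

DEFINITION 4: For $p\ge3$ with $s(p)\le2$, the <u>Stockmeyer pair</u> of order $p$ is defined as follows.

(a). If $p=2^n+2^m$ with $n>m$, join $E_n$ to $E_m$ by the link $\Lambda$ in one tournament and by $-\Lambda$ in the other.

(b). If $p=2^n$, take four copies of $E_{n-2}$. Join copy $i$ to copy $j$ by $S(i,j)\Lambda$ in one tournament and by $S^*(i,j)\Lambda$ in the other.

The pair in (b) is the pair $G_p,G_p^*$ of [9]. Point $4u+i$ of $G_p$ lies in copy $i$, and its word has the letters $(-1)^d$, where $d$ runs through the $n-2$ binary digits of $u$, least significant first. For $G_p^*$ one negates every letter.

To use more than two blocks of unrelated sizes, we connect them through the four-point parity gadget of Cai, Fürer and Immerman [1]. The idea of giving up the cards of a gadget that enforces parity also occurs in [2].

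DEFINITION 5: Let $t\ge1$ and $\epsilon=(\epsilon_0,\dots,\epsilon_{t+1})\in\{1,-1\}^{t+2}$. Take <u>blocks</u> $B_0,\dots,B_{t+1}$, each a copy of some $E_n$, and <u>junctions</u> $J_1,\dots,J_t$, each consisting of four mutually tied points $(a,b)\in\{1,-1\}^2$. The oriented graph $D(\epsilon)$ has the following links.

| from | to | entry |
|---|---|---|
| $x\in B_0$ | $(a,b)\in J_1$ | $\epsilon_0L(x)a$ |
| $x\in B_i$, $1\le i\le t$ | $(a,b)\in J_i$ | $\epsilon_iL(x)ab$ |
| $x\in B_{t+1}$ | $(a,b)\in J_t$ | $\epsilon_{t+1}L(x)b$ |
| $(a,b)\in J_i$, $1\le i<t$ | $(a',b')\in J_{i+1}$ | $ba'$ |

Between any other two members of the list $B_0,\dots,B_{t+1},J_1,\dots,J_t$, all arcs go from the earlier to the later.

## 3. The Mappings

Let $P_n$ be the group of permutations of $W_n$ that preserve the length of the common prefix of any two words. Its order is $2^{2^n-1}$. If $p=\sum 2^{n_i}$ with distinct $n_i$, then $\prod P_{n_i}$ has order $2^{p-s(p)}$ and is a Sylow 2-subgroup of the symmetric group of degree $p$. An isomorphism belonging to $P_n$ will be called a <u>$P$-isomorphism</u>. It changes $L$ by at most an overall sign.

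DEFINITION 6: For $k\in W_n$ we define $\rho_k\in P_n$ inductively. For $n=0$ it is the identity. For a letter $a$ and words $k,x\in W_{n-1}$, put
$$\rho_{(a,k)}(a,x)=(-a,\rho_k(x)),\qquad \rho_{(a,k)}(-a,x)=(a,x).$$

Part (a) of the next lemma is the property of $E_n$ behind Stockmeyer's examples.

LEMMA 2: (a). The maps $\rho_k$ form a full card matching from $E_n$ to itself, and $L(\rho_k(x))=-L(x)$ for all $x\ne k$.

(b). If $\epsilon$ and $\epsilon'$ have the same product, then $D(\epsilon)$ and $D(\epsilon')$ are isomorphic by a map that fixes all block points and multiplies the coordinates in each junction by constant signs.

(c). There is at most one $P$-isomorphism between two tournaments on $W_n$.

PROOF: (a). The word $\rho_k(k)$ is $k$ with every letter negated, so these words are distinct. The statement about labels is clear, and is vacuous for $n=0$. By induction, $\rho_{(a,k)}$ preserves the arcs of the card within each half. For $x\neq k$, the entry from $(a,x)$ to $(-a,y)$ is $aL(x)L(y)$. The entry between their images is $-aL(\rho_k(x))L(y)$, which is the same.

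(b). Given signs $c_0,\dots,c_t$, map $(a,b)\in J_i$ to $(c_{i-1}a,c_ib)$. This preserves the links between junctions and multiplies $\epsilon$ coordinatewise by
$$(c_0,\ c_0c_1,\ \dots,\ c_{t-1}c_t,\ c_t).$$
Every sign vector with product 1 has this form.

(c). Otherwise a tournament would have a non-trivial automorphism of 2-power order, and hence one of order 2. That automorphism would reverse an arc. ∎

## 4. The Main Results

We first record Stockmeyer's theorems in the form we need. A proof is included to verify that the matchings are dyadic.

LEMMA 3 (Stockmeyer [8, 9]): The tournaments of a Stockmeyer pair are non-isomorphic and have a full dyadic card matching.

PROOF: Case A: $p=2^n+2^m$ with $n>m$. Apply $\rho_k$ in the block containing $k$ and the identity in the other. By Lemma 2(a), this is a full matching in $P_n\times P_m$.

Let the link be $\epsilon\Lambda$. If $m\ge1$, the points of row sum 1 induce the tournament with parameters $n-1,m-1,\epsilon$. So it suffices to distinguish the two signs when $m=0$. For $n=1$ they give the transitive and the cyclic triple.

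For $n\ge2$, the single point has row sum 0 and $x\in W_n$ has row sum $x_n+\epsilon x_1$. The points of row sum 2 and those of row sum $-2$ each induce $E_{n-2}$ on their middle letters. By Lemma 1(c), an isomorphism must preserve these letters. The entry from a point of the first set to the point of the second with the same middle letters is $\epsilon$ if $n\ge3$, and $-\epsilon$ if $n=2$. Hence $\epsilon$ is an isomorphism invariant.

Case B: $p=2^n$. As in [9], let
$$\phi_1=(2\,4\,3),\quad \phi_2=(1\,3\,4),\quad \phi_3=(1\,4\,2),\quad \phi_4=(1\,2\,3).$$
The permutation $\phi_i$ fixes $i$ and carries $S$, with its arcs at $i$ reversed, onto $S^*$. For $k$ in copy $i$, apply $\rho_k$ in that copy and then permute the copies by $\phi_i$. This gives a full matching. It is dyadic because the $\phi_i$ form a coset of the normal Klein four-group.

For $n\ge3$ the points of row sum 1 induce the pair of order $2^{n-1}$. Since $S\not\cong S^*$, the tournaments are non-isomorphic by induction. ∎

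For $p\ge3$, let $t(p)$ be the least $t\ge0$ for which $p-4t$ is a sum of exactly $t+2$ powers of 2. Repetitions and the power $2^0$ are allowed.

THEOREM 1: The number $t=t(p)$ exists for every $p\ge3$. It is zero exactly when $s(p)\le2$, and it is at most $\log_2p-2$ for $p\ge8$. There are non-isomorphic oriented graphs $D$ and $D^*$ on $p$ points with the following properties.

(a). Each has exactly $6t$ ties.

(b). They have a dyadic matching of $p-4t$ cards.

(c). For every $\ell$ with $3t+1\le\ell\le p$, they have the same multiset of induced subgraphs on $p-\ell$ points, up to isomorphism.

PROOF: A positive integer $N$ is a sum of exactly $r$ powers of 2 if and only if $s(N)\le r\le N$. Thus $t=0$ exactly when $s(p)\le2$, and $t(7)=1$. For $p\ge8$, put $n=\lfloor\log_2p\rfloor$ and $N=p-4(n-2)$. Since $2^n\ge5n-8$, we have $N\ge n$. Since $N<2^{n+1}-1$, we have $s(N)\le n$. Hence $t\le n-2$.

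If $t=0$, take the Stockmeyer pair. Lemma 3 gives everything except (c). If $t\ge1$, choose $t+2$ blocks of total order $p-4t$, and put
$$D=D(1,1,\dots,1),\qquad D^*=D(-1,1,\dots,1).$$
Part (a) is immediate.

Suppose $\psi:D\to D^*$ is an isomorphism. It preserves ties, so it permutes the junctions. Each block point has a non-constant link to exactly one junction, which it splits into two pairs. Two block points lie in the same block exactly when they split the same junction into the same two pairs. Thus $\psi$ permutes the blocks. The arcs between blocks order them linearly, so $\psi$ maps each block to itself. By Lemma 1(c), it fixes every block point. It therefore maps each $J_i$ to itself and preserves $ab$ there.

The link from $B_0$ forces $\psi$ to negate $a$ on $J_1$, and hence also $b$. The link from $J_1$ to $J_2$ then forces it to negate $a$, and hence $b$, on $J_2$. Continuing, $\psi$ negates $b$ on $J_t$. This contradicts the link from $B_{t+1}$, so $D\not\cong D^*$.

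For (b), let $k\in B_i$. Applying $\rho_k$ in $B_i$ carries $D-k$ onto $D(\epsilon)-\rho_k(k)$, where $\epsilon$ has a single $-1$, in position $i$. Follow this by the isomorphism $D(\epsilon)\to D^*$ of Lemma 2(b), and call the result $\sigma_k$. These maps match the cards of all $p-4t$ block points. They lie in a product of groups $P_n$ and four-groups, so the matching is dyadic.

For (c), fix a digraph $F$. We count the $\ell$-sets $X$ with $D-X\cong F$ that contain exactly $j$ block points. When $t=0$, all points count as block points.

Case A: $j\ge1$. We use Kelly's counting argument [3]. Consider the pairs $(k,X)$ with $X$ as above and $k$ a block point of $X$. The map $(k,X)\mapsto(\sigma_k(k),\sigma_k(X))$ is a bijection onto the corresponding pairs for $D^*$. Dividing by $j$ shows that the two counts agree.

Case B: $j=0$. Since $\ell>3t$, the set $X$ contains a whole junction. Let $J_i$ be the first one. Negating both coordinates on $J_1,\dots,J_{i-1}$ gives an isomorphism $D-J_i\to D^*-J_i$ that preserves each remaining junction. For each $i$, this gives a bijection between the sets being counted for $D$ and for $D^*$. ∎

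We next show that a loss of this size is forced for dyadic matchings.

THEOREM 2: Let $G$ and $G^*$ be non-isomorphic oriented graphs on $p$ points, where $G$ has $q$ ties. In any dyadic card matching, $|K|$ is at most the sum of the $q+2$ largest terms in the binary expansion of $p$ (all the terms, if there are fewer). In particular,
$$q+(p-|K|)\ \ge\ s(p)-2.$$

PROOF: We may assume $K$ is non-empty. Identify the two point sets by one of the $\sigma_k$. By Sylow's theorem, we may then take the point set to be a disjoint union of sets $V_i=W_{n_i}$ with distinct $n_i$, and every $\sigma_k$ to lie in $\prod P_{n_i}$. Let $r$ be the number of sets $V_i$ that meet $K$. It suffices to prove $r\le q+2$, so assume $r\ge3$.

Any two of the sets are avoided by some $k\in K$. In particular, after relabeling $G^*$ by an element of $\prod P_{n_i}$, we may assume $G^*[V_i]=G[V_i]$ for all $i$.

Let $A_i$ be the group of $P$-automorphisms of $G[V_i]$, and let $A=\prod A_i$. By Lemma 2(c), $A_i$ acts freely on the tournaments obtained from $G[V_i]$ by directing its ties. Hence $|A|\le2^q$.

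For $i\ne j$, let $C_{ij}$ be the set of elements of $A$ that carry $G[V_i\cup V_j]$ onto $G^*[V_i\cup V_j]$. It is non-empty, and so is a left coset of a subgroup. Since $G\not\cong G^*$, these cosets have empty intersection. Choose a minimal subfamily $C_1,\dots,C_h$ with empty intersection, and view its members as the edges $ij$ of a graph $H$ without isolated points.

The graph $H$ is connected, because $C_{ij}$ restricts only coordinates $i$ and $j$, so that solutions for different components could be combined. Also, $H$ contains every $i$ for which $V_i$ meets $K$. Otherwise, for $k\in V_i\cap K$, replacing the $i$-th component of $\sigma_k$ by the identity would give an element of every chosen coset. Thus $r\le h+1$.

By minimality,
$$A\supsetneq C_1\supsetneq C_1\cap C_2\supsetneq\dots\supsetneq C_1\cap\dots\cap C_{h-1}\neq\emptyset.$$
Each term is a coset, so each has at most half the size of the one before. Therefore $h-1\le q$, and $r\le q+2$. ∎

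In Theorem 1 the ties and unmatched cards total $10t<10\log_2p$. On the other hand, $s(p)-2>\frac13\log_2p$ for a set of integers of density 1. So for almost all orders, this total is best possible among dyadic matchings, up to a constant factor. The ties cannot be avoided either: for non-isomorphic tournaments of order $p=2^n-1$, a dyadic matching covers at most $\frac34(p+1)$ cards.

## 5. Classifying the Tournaments

It remains to determine the tournaments with a full dyadic matching. We first show that the blocks $E_n$ are forced. If a function $g$ on $W_n$ is constant on each half, $\bar g$ denotes the function with those two values interchanged. A matching $(\pi_k)$ <u>carries</u> $g$ to $g^*$ if $g^*(\pi_k(x))=g(x)$ whenever $x\ne k$. The values of $g$ may lie in any set.

LEMMA 4: (a). Let $T$ be a tournament on $W_n$, with $n\ge1$. Suppose a full matching in $P_n$ from $T$ to itself carries some function $f$ to a different function $f^*$. Then $T$ is $P$-isomorphic to $E_n$. Moreover, whenever this matching carries $g$ to $g^*$, the function $g$ is constant on each half and $g^*=\bar g$.

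(b). Let $G\ne G^*$ be tournaments on the disjoint union of $W_n$ and $W_m$, with $n,m\ge0$, that agree on each part and have a full matching in $P_n\times P_m$. Then the parts are $P$-isomorphic to $E_n$ and $E_m$, and the links of $G$ and $G^*$ are $\Lambda$ and $-\Lambda$ in some order. Moreover, any function carried to itself is constant on each part.

PROOF: We derive (b) from (a) for the positive numbers among $n,m$, and then (a) for $n$ from (b) for $n-1,n-1$. This proves both by induction.

(b). By Lemma 2(c), each map is the identity on the part not containing the deleted point. Assign to each point of $W_m$ its column in the link. The matching on $W_m$ carries this function for $G$ to the corresponding, different, function for $G^*$. If $m\ge1$, part (a) identifies the tournament on $W_m$. It also shows that the columns are constant on halves and that $G^*$ arises by interchanging the two kinds of column. If $n\ge 1$, the same holds for $W_n$ and the rows.

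The link thus reduces to a sign matrix with at most two rows and two columns. Each available interchange produces the link of $G^*$, which differs from that of $G$. This forces the two links to be $\Lambda$ and $-\Lambda$. The last assertion follows from $g=\bar g$ on each part with more than one point.

(a). Let the maps be $\pi_k$. Since $k\mapsto\pi_k(k)$ is a bijection, the two halves contain equally many $k$ for which $\pi_k$ preserves the halves. Such a map is the identity on the half not containing $k$. If any existed, we would therefore have $f=f^*$ on both halves. So every $\pi_k$ exchanges the halves.

By Lemma 2(c), there is a single involution $\tau\in P_n$ that agrees with every $\pi_k$ on the half not containing $k$. The tournaments $T$ and $\tau T$ agree on each half, but they are different, again by Lemma 2(c). The maps $\tau\pi_k$ form a full matching between them in $P_{n-1}\times P_{n-1}$. Part (b) and Lemma 1(a) show that $T$ is $P$-isomorphic to $E_n$.

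Finally, $g^*\tau=g$, so the maps $\tau\pi_k$ carry $g$ to itself. By (b), $g$ is constant on each half, and then $g^*=\bar g$. ∎

THEOREM 3: Two non-isomorphic tournaments on $p\ge3$ points have a full dyadic card matching if and only if $s(p)\le2$ and they form, up to isomorphism, the Stockmeyer pair of order $p$.

PROOF: Lemma 3 gives one direction. Conversely, let $G,G^*$ be such tournaments. Theorem 2 gives $s(p)\le2$. As in its proof, we may place all the maps in the standard Sylow subgroup.

If $s(p)=2$, relabel $G^*$ so that it agrees with $G$ on both parts. Lemma 4(b) then gives the result. If $p=4$, the four tournaments have $0,1,1,2$ cyclic triples, so the only possible pair is $S,S^*$. We may therefore assume $p=2^n\ge8$, with all maps in $P_n$.

*The halves.* Each half of $G$ is mapped intact onto a half of $G^*$ by some $\sigma_k$. Suppose the two halves of $G$ are not $P$-isomorphic. After relabeling, $G$ and $G^*$ agree on each half and every $\sigma_k$ preserves the halves. Lemma 4(b) makes both halves $P$-isomorphic to $E_{n-1}$, a contradiction. The same reasoning applies to $G^*$.

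We may thus assume that all four halves carry one tournament $T$ on $W_{n-1}$. For a square sign matrix $X$, write $X'=-X^{\mathsf T}$. Note that $X$ and $X'$ differ in every diagonal entry. Depending on which half supplies the rows, the link between the halves of $G$ is a matrix $M$ or $M'$, and that of $G^*$ is $N$ or $N'$. These four matrices are distinct. We call $\{M,M'\}$ and $\{N,N'\}$ the two <u>classes</u>.

In each card, let the intact half supply the rows. By Lemma 2(c), the card isomorphism is the identity on the rows. So the matching pairs the columns of $M,M'$ bijectively with those of $N,N'$. When two paired columns are deleted, an element of $P_{n-1}$ identifies the remaining columns, preserving their entries and the arcs of $T$ among them.

*The quarters.* Write each matrix as a pair $(a,b)$ of <u>strips</u>, its left and right halves of columns. Within a class, the two left strips differ and the two right strips differ.

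Suppose the halves of $T$ are not $P$-isomorphic. Then deleting a column from one strip of $M$ leaves the other strip fixed in place. That intact strip determines whether the target is $N$ or $N'$. So all deletions from one strip have the same target, and Lemma 4(a) applies to its columns. Both halves of $T$ are then $P$-isomorphic to $E_{n-2}$, a contradiction.

Hence we may assume that all quarters carry one tournament $Q$ on $W_{n-2}$. By Lemma 2(c), an intact strip is always mapped to an equal strip, by the identity on $W_{n-2}$. Since the matching is bijective, the two classes have the same multiset of four strips.

If the three links at a quarter depend on its points only through their labels, we can <u>flip</u> the quarter by negating those labels in the three links. A bar over a matrix will denote this operation on its columns. We claim the following, with either class in the first role.

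> (∗) Suppose a strip $a$ occurs only once in its class, and let $b$ be the other strip of its matrix. Then $Q$ is $P$-isomorphic to $E_{n-2}$, and the quarter of $b$ can be flipped. The result is the tournament given by a matrix of the other class, possibly after exchanging the two column quarters. The strips of that matrix are $a$ and $\bar b$.

Indeed, all deletions from $b$ have the same target quarter, and the maps are the identity in coordinates on the other three quarters. Let $f$ assign to each point in the quarter of $b$ its arcs to those three quarters, and define $f^*$ likewise in the target. Then $f\ne f^*$, since $G\not\cong G^*$. Lemma 4(a) gives (∗).

*No strip occurs twice in a class.* In block form,
$$M=\begin{pmatrix}X&Y\\ Z&U\end{pmatrix},\qquad M'=\begin{pmatrix}X'&Z'\\ Y'&U'\end{pmatrix}.$$
Write $[X;Z]$ for the strip with $X$ above $Z$. Suppose a strip $a$ occurs twice in each class, necessarily once on each side. Then each class either contains $(a,a)$ or consists of two matrices $(c,a)$ and $(a,b)$. The classes cannot both contain $(a,a)$, so we may assume $M=(c,a)$ and $M'=(a,b)$. Comparing blocks gives
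$$a=[X';X],\qquad c=[X;Z],\qquad b=[Z';X'].$$

If the other class has this same form, it has the same $X$ and some $\tilde Z\ne Z$. Equality of the multisets of strips forces $[X;Z]=[\tilde Z';X']$. Then $Z=X'=\tilde Z$, a contradiction.

Otherwise we may take $N=(a,a)$, and then $N'=([X;X],[X';X'])$. This forces $Z=X$ and $N'=(c,b)$. The strip $c$ occurs only once, so (∗) gives $b=\bar a$. Thus $\overline{X'}=X'=\bar X$, whence $X=X'$, again a contradiction.

*The links.* Now (∗) applies to every quarter of both tournaments. We may take $Q=E_{n-2}$, and every link between quarters is a function of the two labels.

Let $C(u,v)$ be the link between the halves of $T$, as a function of the labels $u,v$. By (∗), negating either variable turns $C$ into $C$ or $C'$. Suppose one negation gives $C$. Then $C$ depends on just one variable and $C'$ on just the other, so the second negation cannot give $C'$. Hence $C$ is constant. If instead both negations give $C'$, then $C=\pm\Lambda$.

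Case A: $C$ is constant. Here no exchange of quarters occurs in (∗). So flipping any one row or column quarter of $M$ gives $N$ or $N'$.

The flips of the top and left quarters both retain $U$. Since $N$ and $N'$ differ in that block, the two flips give the same matrix, say $N$. Comparing blocks, and using $N\neq M$, we get $X=\pm\Lambda$, with $Y$ independent of its row label and $Z$ independent of its column label. The bottom and right flips similarly give $U=\pm\Lambda$ and the other two independences. Thus $Y$ and $Z$ are constant, and
$$N=\begin{pmatrix}-X&Y\\ Z&U\end{pmatrix},\qquad N'=\begin{pmatrix}X&Y\\ Z&-U\end{pmatrix}.$$
In particular $Z=-Y$.

In both tournaments, the top and left quarters together form a copy of $E_{n-1}$, and so do the bottom and right quarters. If $Y=C$, the link between these two copies is the constant $C$. If $Y=-C$, it is $\pm\Lambda$, and both tournaments are isomorphic to $E_n$. Either way $G\cong G^*$, so this case does not occur.

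Case B: $C=\pm\Lambda$. By exchanging the halves of $T$ if necessary, assume $C=\Lambda$. Here the exchange in (∗) always occurs, so the injective map $\theta(a,b)=(\bar b,a)$ interchanges the two classes. Name the matrices so that $\theta M=N$ and $\theta M'=N'$. Note that $\theta^2(a,b)=(\bar a,\bar b)$.

Case B.1: $\theta^2M=M$. Then also $\theta^2M'=M'$, so all four blocks of $M$ are constant. The equations $\theta M=N$ and $\theta M'=N'$ say that exchanging the block columns of $M$, or its block rows, gives $N$. Since $N\ne M$, we get $X=U=-Y=-Z$. But then $N=-M=M'$, a contradiction.

Case B.2: $\theta^2M=M'$. Then also $\theta^2N=N'$. The first equation gives $X(u,-v)=-X(v,u)$, which forces $X=\pm\Lambda$. The same holds for $U$, and for the diagonal blocks of
$$N=\begin{pmatrix}\bar Y&X\\ \bar U&Z\end{pmatrix}.$$
So every block is $\pm\Lambda$. The off-diagonal blocks of the two equations now give $Z=Y$ and $U=-X$. Hence
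$$M=\begin{pmatrix}x\Lambda&y\Lambda\\ y\Lambda&-x\Lambda\end{pmatrix}$$
for signs $x,y$, and $\theta$ acts by $(x,y)\mapsto(-y,x)$. The two classes are therefore given by $xy=1$ and $xy=-1$.

Thus there is at most one pair $\{G,G^*\}$ up to isomorphism. By Lemma 3 it is the Stockmeyer pair. ∎

The dyadic hypothesis cannot be dropped at all orders. There are four non-reconstructable pairs of tournaments on 6 points and two on 8 points [5]. By Theorem 3, only one pair of each of these orders has a full dyadic matching.
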